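\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\scrip}{\mathscr{I}^+}
\newcommand{\I}{\mathcal{M}_{\mathrm{int}}}
\newcommand{\G}{\hat g}
\newcommand{\Dint}{\bm{D}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\news}{\mathcal{N}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Exact Radiating Spacetimes and Memory\\ with Compact Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact radiating solutions of the vacuum Einstein equations with four large dimensions and a compact Ricci-flat internal space, without truncating the Kaluza-Klein tower. For any such internal space, radiative data at $\scrip$ generate an expansion in $1/r$ to all orders if and only if the moduli obey one quadratic condition. Obstructions to deforming the internal metric at higher order impose no further condition. If the internal space is linearly stable, the expansion is that of a true solution near $\scrip$, for data of any size. For Calabi-Yau, $G_2$ and $Spin(7)$ spaces both conditions hold automatically. We give the memory equations without assuming stationarity, and show that for these spaces every trace-free zero mode is the memory tensor of an exact vacuum solution. This includes memory of magnetic parity and angle-dependent memory of the moduli.
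\end{abstract}

\tableofcontents

\section{Introduction}

A gravitational wave in a compactified spacetime can change the shape of the extra dimensions as it passes. A distant observer sees this as scalar radiation. It carries energy, and so it contributes to the permanent displacement of test masses known as gravitational memory~\cite{ZP,Chr}. To make this precise one needs to know which radiation fields the higher-dimensional Einstein equations allow. In four dimensions the answer goes back to Bondi, van der Burg, Metzner and Sachs~\cite{Bondi,Sachs}: the news can be specified freely. A curved internal space makes the question harder. Massless moduli then source an infinite tower of massive fields, which act back on the moduli.

Ferko, Satishchandran and Sethi~\cite{FSS} set up the nonlinear theory of radiation and memory for an arbitrary compact Ricci-flat internal space $\I$. Their main theorem determines the change in the metric across a burst of radiation. It rests on three hypotheses. The first is that a solution with an expansion in $1/r$ exists; they leave the validity of this ansatz open. The second is that only exactly massless moduli radiate, meaning those tangent to families of Ricci-flat metrics. They expect this restriction to be necessary for solving the equations to all orders~\cite[App.~A.1]{FSS}. The third is that the metric is stationary, at every order in $1/r$, before and after the burst. Under these hypotheses the memory has electric parity and its scalar part is independent of angle.

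The aim of this work is to do without all three. We prove the following.
\begin{enumerate}
\item For every $\I$, the expansion exists to all orders if and only if the radiated moduli are unobstructed at \emph{second} order (Theorem~\ref{formal}). Necessity of this condition was found in~\cite{FSS}. Sufficiency is new, and it shows that the expansion never asks for exact masslessness.
\item If $\I$ is linearly stable, the expansion is that of an exact smooth vacuum solution on a neighborhood of all of $\scrip$ (Theorem~\ref{exact}). The waveform need not be small, symmetric or analytic.
\item The memory equations hold without stationarity (Theorem~\ref{balance}), and the restrictions on parity and angular dependence then disappear. For the internal spaces of supersymmetric compactifications we determine the set of possible memory tensors exactly (Theorem~\ref{realize}).
\end{enumerate}

There are limits to these results. We treat unwarped compactifications without flux. Our solutions are built near $\scrip$ from radiation that stops at a finite retarded time, so we make no claim about the evolution of general Cauchy data. Finally, we know of no compact Ricci-flat space on which the second-order condition is strictly weaker than exact masslessness.

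\subsection{Radiating solutions with extra dimensions}

For a torus the massless fields form a consistent truncation, whose Bondi expansion can be studied in four dimensions~\cite{LMW,MRT}. Small perturbations of the toroidal vacuum that are independent of the internal coordinates were treated in~\cite{Wyatt}, and general small perturbations for a circle in~\cite{HSW}. For curved internal spaces with a parallel spinor, nonlinear stability is known when there are at least nine large spatial dimensions, and is conjectured when there are three~\cite{ABWY}. There are also pp-waves whose compact wave fronts move through the moduli space~\cite{AGK}, but these are not isolated systems. We are not aware of an earlier construction of isolated systems in four large dimensions that radiate general moduli of a curved $\I$.

Several of our tools are borrowed. Solving inward from scattering data is an established method~\cite{DHR,LS,CL,KK}. We follow in particular the scheme used by Hintz for asymptotically de Sitter spaces~\cite{Hintz}: sum a formal solution, and remove the error by solving backwards in a wave map gauge. Eliminating massive modes in favor of moduli is familiar from Kaluza-Klein theory~\cite{DFPS}, and the second-order obstruction is due to Koiso~\cite{Koiso}. Our counting of decay rates is a version of the signature of~\cite{CK}, and is related to the scaling near null infinity used in~\cite{HV}.

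Two points are specific to our problem. Internal derivatives cost no power of $r$, so they could spoil the Bondi hierarchy at every order. We show that they enter the leading equation for each new massless coefficient only through a finite matrix. They also produce mass terms of size $1/r$ and of either sign. We control these with a Poincar\'e inequality across a slab of retarded time.

\subsection{Conventions}

We set $G=c=1$. The internal space $(\I,k)$ is closed, connected and Ricci-flat, of dimension $d\geq1$. The vacuum is
\begin{equation}
\G=\eta+k,\qquad \eta=-du^2-2\,du\,dr+r^2q_{AB}\,d\theta^Ad\theta^B ,
\end{equation}
and we write $g=\G+h$. As in~\cite{FSS}, indices $M,N$ run over all of spacetime, $\mu,\nu$ over $\mathbb R^4$, $m,n$ over $\I$, $A,B$ over $S^2$, and $a,b$ over $S^2\times\I$. Components refer to the coframe $\{du,dr,r\,d\theta^A,dy^m\}$. The connection $\nabla$ of $\G$ splits into the flat connection $\partial_\mu$ and the internal connection $\Dint_m$, and $\Box=\partial^\mu\partial_\mu$. The connection of $q$ is $\Ds_A$. An overdot means $\partial_u$, and $\langle\,\cdot\,\rangle$ is the average over $\I$.

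Expansions $h\sim\sum_{n\geq1}r^{-n}h^{(n)}(u,\theta,y)$ have smooth coefficients. They hold locally uniformly in $u$ and may be differentiated term by term. A \emph{formal solution} is a series for which the series of $\Ric(\G+h)$ vanishes. We write $O(r^{-\infty})$ for decay faster than every power, together with all derivatives.

\section{Review of the Zero Modes}

\subsection{Linear theory}

Let $L$ act as $-\Dint^2$ on internal scalars and one-forms, and as the Lichnerowicz operator
\begin{equation}
(Lt)_{mn}=-\Dint^2t_{mn}-2\mathcal R_m{}^p{}_n{}^q\,t_{pq}
\end{equation}
on internal symmetric tensors, where $\mathcal R$ is the curvature of $k$. It acts on spacetime tensors block by block. We call a tensor a \emph{zero mode} if it lies in $\ker L$, and \emph{massive} if it is orthogonal to $\ker L$. The orthogonal projection onto zero modes is $\Pi$. On massive tensors $L$ is invertible, whatever the sign of its spectrum.

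Since $k$ is Ricci-flat, $L$ and $\Pi$ commute with traces, divergences and symmetrized gradients~\cite{Besse}. Scalar zero modes are constant. One-form zero modes are parallel, and we fix an orthonormal basis $V^i$ of them. Tensor zero modes form a finite-dimensional space $\mathcal K$, the space of linearized moduli. An element of $\mathcal K$ has constant trace. Its divergence is both parallel and orthogonal to the parallel forms, so it vanishes.

With $\tilde h=h-\frac12\G\tr_{\G}h$, the linearized Ricci tensor is
\begin{equation}\label{linric}
R'(h)_{MN}=-\tfrac12(\Box-L)h_{MN}+\nabla_{(M}\nabla^P\tilde h_{N)P},
\end{equation}
and it commutes with $\Pi$. We parametrize $\Pi h$ by
\begin{equation}\label{param}
(\Pi h)_{\mu\nu}=\gamma_{\mu\nu}-\tfrac12\eta_{\mu\nu}\tr_k\varphi,\qquad
(\Pi h)_{\mu m}=\sum_iA^i_\mu V^i_m,\qquad (\Pi h)_{mn}=\varphi_{mn},
\end{equation}
so that $\gamma$ is the Einstein frame perturbation. For a symmetric tensor $E$, which will always be a Ricci tensor, we define three blocks $(X,J,S)$ by
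\begin{equation}\label{blocks}
X_{\mu\nu}=(\Pi\tilde E)_{\mu\nu},\qquad (\Pi E)_{\mu m}=\sum_iJ^i_\mu V^i_m,\qquad S_{mn}=(\Pi E)_{mn}.
\end{equation}
They determine $\Pi E$ algebraically. For $E=R'(h)$ they decouple:
\begin{equation}\label{decouple}
X=G'(\gamma),\qquad J^i_\mu=-\tfrac12\big(\Box A^i_\mu-\partial_\mu\partial^\nu A^i_\nu\big),\qquad S=-\tfrac12\Box\varphi .
\end{equation}
Here $G'$ is the four-dimensional linearized Einstein tensor.

\subsection{Quadratic couplings}

For $\Phi\in\mathcal K$, define symmetric bilinear maps $B$ and $\oB$ by
\begin{equation}
\Ric(k+\epsilon\Phi)=\epsilon^2B(\Phi,\Phi)+O(\epsilon^3),\qquad \oB=\Pi B:\ \mathcal K\times\mathcal K\to\mathcal K .
\end{equation}
If $k+\epsilon\Phi+\epsilon^2\Psi+\dots$ is Ricci-flat, then $B(\Phi,\Phi)=-R'(\Psi)$, and so $\oB(\Phi,\Phi)=0$. The map $\oB$ is thus the second-order obstruction to deforming $k$.

It is trace-free. Indeed, let $s(\epsilon)$ be the total scalar curvature of $k+\epsilon\Phi$. Then $s'(\epsilon)$ is minus the pairing of the Einstein tensor with $\Phi$, which is $O(\epsilon^2)$. Hence $s=O(\epsilon^3)$, and its $\epsilon^2$ coefficient $\int\tr_kB(\Phi,\Phi)$ vanishes.

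Each term in the expansion of $\Ric(\G+h)$ in powers of $h$ contains two derivatives $\nabla$. Let $R''_{\Dint}(h,h)$ be the part of the quadratic term in which both are internal. To evaluate it on a zero mode we may take $h$ constant on $\mathbb R^4$. Then $h=p+\varphi$, where $\varphi\in\mathcal K$, $\nabla p=0$ and $p_{mn}=0$. The metric $g_\epsilon=\G+\epsilon p$ has connection $\nabla$, so it is Ricci-flat and there is no $p^2$ term. The mixed term is the $\epsilon$-derivative of the linearized Ricci tensor at $g_\epsilon$,
\begin{equation}
\tfrac12g_\epsilon^{PQ}\big(\nabla_P\nabla_M\varphi_{NQ}+\nabla_P\nabla_N\varphi_{MQ}-\nabla_P\nabla_Q\varphi_{MN}-\nabla_M\nabla_N\varphi_{PQ}\big).
\end{equation}
The bracket has only internal components, while $p^{mn}=0$. So the mixed term vanishes too. After polarizing, we have shown:

\begin{lem}\label{quad}
If $h,h'$ are zero modes with internal blocks $\varphi,\varphi'$, then $R''_{\Dint}(h,h')=B(\varphi,\varphi')$. This contributes $\oB(\varphi,\varphi')$ to $S$, and nothing to $X$ or $J$.
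\end{lem}

We call $\I$ \emph{linearly stable} if $L\geq0$. The following known facts cover tori, Calabi-Yau, $G_2$ and $Spin(7)$ spaces, and their products.

\begin{prop}[{\cite[Thm.~1.1]{DWW}, \cite[Cor.~4 and its proof]{AKWW}}]\label{susy}
Let $\I$ be a compact spin manifold whose universal cover has a nonzero parallel spinor. Then $\I$ is linearly stable, and every infinitesimal Ricci-flat deformation is tangent to a family of Ricci-flat metrics. In particular $\oB\equiv0$.
\end{prop}

\section{Radiating Compactified Spacetimes}

\subsection{Weights}

Powers of $r$ alone do not organize the nonlinear terms well, because $\partial_u$ produces no decay. We therefore boost the null directions, and use the frame
\begin{equation}
e_u=r^{-1/2}\partial_u,\qquad e_r=r^{1/2}\partial_r,\qquad e_A=r^{-1}\partial_A,\qquad e_m=\partial_m .
\end{equation}
For $w\in\frac12\mathbb Z$, a covariant tensor series lies in $\W_w$ if its components in this frame are $O(r^{-w})$. Equivalently, an ordinary component with $n_r$ indices $r$ and $n_u$ indices $u$ is
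\begin{equation}
O\big(r^{-w-(n_r-n_u)/2}\big).
\end{equation}
The terms of a series $T$ with exactly this power form its \emph{weight $w$ part} $T^{[w]}$. Ordinary components contain only integer powers of $r$. Hence $n_r-n_u$ is even at integer weight and odd at half-integer weight.

In this frame $\G$ and its inverse are independent of $u$ and $r$ up to $O(r^{-1})$. The vectors $e_u,e_r$ improve the decay of a function by $r^{-1/2}$, and $e_A$ improves it by $r^{-1}$. The nonzero commutators are
\begin{equation}
[e_u,e_r]=\tfrac12r^{-1/2}e_u,\qquad [e_r,e_A]=-r^{-1/2}e_A .
\end{equation}
Koszul's formula then gives the following rules.

\begin{lem}\label{weights}
Weights add under products and contractions. The operators $\Dint$, $\Pi$ and $L^{-1}$ preserve $\W_w$, and $\partial_\mu$ maps $\W_w$ to $\W_{w+1/2}$. Modulo $\W_{w+1}$, the action of $\partial_\mu$ may be computed in the planar metric $\eta_0=-2\,du\,dr+r^2\delta_{AB}\,dx^Adx^B$, ignoring the dependence on $x^A$.
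\end{lem}

We impose the Bondi conditions on the zero modes,
\begin{equation}\label{bondi}
\gamma_{rr}=\gamma_{rA}=q^{AB}\gamma_{AB}=0,\qquad A^i_r=0 .
\end{equation}
The operators~\eqref{decouple} raise the weight by at least one. Their leading parts, computed in Appendix~\ref{applin}, are
\begin{equation}\label{model}
\begin{aligned}
X_{rr}&=-\tfrac2r\partial_r\gamma_{ur}, & X_{AB}^{\rm TF}&=\tfrac1r\partial_r(r\dot\gamma_{AB}),\\
X_{ur}&=\tfrac1{r^2}\partial_r(r\gamma_{uu}), & X_{uu}&=-\tfrac1r\dot\gamma_{uu},\\
X_{rA}&=-\tfrac1{2r^3}\partial_r\big(r^4\partial_r(\gamma_{uA}/r)\big),\qquad & X_{uA}&=\tfrac r2\partial_r(\dot\gamma_{uA}/r),\\
J_r&=-\tfrac1{2r^2}\partial_r(r^2\partial_rA_u), & J_u&=\tfrac12\partial_r\dot A_u,\\
J_A&=\tfrac1r\partial_r(r\dot A_A), & S&=\tfrac1r\partial_r(r\dot\varphi).
\end{aligned}
\end{equation}
Here TF is the trace-free part on $S^2$, and the label $i$ is suppressed. The leading parts of the conservation laws $\partial^\mu X_{\mu\nu}=0$ and $\partial^\mu J_\mu=0$ are
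\begin{gather}
\dot X_{ur}+\tfrac1{r^2}\partial_r(r^2X_{uu})=0,\quad
\dot J_r+\tfrac1{r^2}\partial_r(r^2J_u)=0,\quad
\dot X_{rA}+\tfrac1{r^3}\partial_r(r^3X_{uA})=0,\label{cons}\\
\dot X_{rr}+\tfrac1{r^2}\partial_r(r^2X_{ur})+\tfrac1rq^{AB}X_{AB}=0 .\label{constr}
\end{gather}

For the massive modes we use the leading part of the Lorenz condition. Put $\tr_0h=-2h_{ur}+q^{AB}h_{AB}+k^{mn}h_{mn}$ and
\begin{equation}
\Upsilon(h)_\mu=\Dint^mh_{m\mu},\qquad \Upsilon(h)_n=\Dint^mh_{mn}-\tfrac12\Dint_n\tr_0h .
\end{equation}
The operator $\Upsilon$ preserves each weight and annihilates zero modes. For $\delta\in\W_w$ it agrees with $\nabla^P\tilde\delta_{PN}$ modulo $\W_{w+1/2}$. So~\eqref{linric} gives
\begin{equation}\label{massive}
\delta\in\W_w,\quad\Upsilon(\delta)=0\quad\Longrightarrow\quad R'(\delta)=\tfrac12L\delta \mod \W_{w+1/2}.
\end{equation}

\subsection{Radiative gauge}

By \emph{radiative data} we mean a smooth zero mode $\sigma_{ab}(u,\theta,y)$ that is trace-free on $S^2\times\I$. Its blocks are
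\begin{equation}\label{data}
\sigma_{AB}=C_{AB}-\tfrac12\phi\,q_{AB},\qquad \sigma_{Am}=\sum_i\mathcal A^i_AV^i_m,\qquad \sigma_{mn}=\Phi_{mn}.
\end{equation}
Here $C_{AB}(u,\theta)$ is trace-free, $\Phi(u,\theta)\in\mathcal K$ includes the volume mode, and $\phi=\tr_k\Phi$. The news tensor of~\cite{FSS} is $\news_{ab}=\dot\sigma_{ab}$. Let $h_\sigma\in\W_1$ be the zero mode~\eqref{param} whose only nonzero fields are
\begin{equation}
\gamma_{AB}=C_{AB}/r,\qquad A^i_A=\mathcal A^i_A/r,\qquad \varphi=\Phi/r .
\end{equation}
We say that $h$ is in \emph{radiative gauge with data $\sigma$} if $h^{(1)}$ is a zero mode, $h-h_\sigma\in\W_{3/2}$, the conditions~\eqref{bondi} hold, and $\Upsilon(h)=0$.

This loses none of the vacuum solutions considered in~\cite{FSS}. By Lemma~4 and Section~4.3 of that paper, they can be brought to a form in which
\begin{equation}\label{fssgauge}
h^{(1)}\text{ is a zero mode},\qquad h^{(1)}_{rr}=h^{(1)}_{rA}=h^{(1)}_{rm}=0,\qquad q^{AB}h^{(1)}_{AB}=-k^{mn}h^{(1)}_{mn}.
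\end{equation}

\begin{lem}\label{gauge}
A formal solution obeying~\eqref{fssgauge} can be put in radiative gauge by a formal diffeomorphism that does not change $\sigma_{ab}=h^{(1)}_{ab}$. Its data satisfy
\begin{equation}\label{obstruction}
\oB(\Phi,\Phi)=0\quad\text{for all }(u,\theta).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{fssgauge}, $h\in\W_1$. We impose the gauge conditions at weights $w=1,\frac32,\dots$ in turn, acting on $\G+h$ with $\exp\pounds_\xi$. Take $\xi=\xi^0+\xi^\perp$, where $\xi^\perp$ is massive of weight $w$ and $\xi^0=\xi_\mu dx^\mu+\sum_i\lambda^iV^i$ is a zero mode of weight $w-\frac12$. Modulo $\W_{w+1/2}$, the change in $h$ is $\pounds_\xi\G$. For $w=1$ this uses the fact that $\xi^0$ then has only $u$ and $r$ components.

At weight $w$ the quantities $\Upsilon(h)$, $\gamma_{rr}$, $\gamma_{rA}$, $q^{AB}\gamma_{AB}$ and $A_r$ change by
\[
\Dint^2\xi^\perp,\qquad 2\partial_r\xi_r,\qquad r\partial_r(\xi_A/r),\qquad -4\xi_u/r,\qquad \partial_r\lambda .
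\]
Each of these operators is invertible, since $\xi^\perp$ is massive and $\xi_r,\xi_A,\lambda$ are negative powers of $r$. At $w=1$ the trace condition already holds, so $\xi_u=0$ there. Thus $\xi^0=O(r^{-1})$ at every step. Also $\xi^\perp=O(r^{-2})$, because $h^{(1)}$ is a zero mode. It follows that $h^{(1)}$ remains a zero mode and $\sigma$ is unchanged.

Now use the field equations. At weight one, \eqref{massive} shows that $h^{[1]}$ is a zero mode. At weight two, \eqref{model} and Lemma~\ref{quad} give $X_{rr}=2\gamma^{(1)}_{ur}r^{-3}$ and $S=\oB(\Phi,\Phi)r^{-2}$. The vanishing of the first gives $h-h_\sigma\in\W_{3/2}$, and that of the second gives~\eqref{obstruction}.
\end{proof}

The gauge fixing used the field equations only through $\Ric\in\W_2$ and $\langle R_{rr}\rangle=O(r^{-4})$. It therefore also applies in the presence of matter with this fall-off.

\section{Asymptotics to All Orders}

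We now prove the converse of Lemma~\ref{gauge}. As the final state we take the black string
\begin{equation}
g_M=\G+\frac{2M}{r}du^2 ,
\end{equation}
which is the product of the Schwarzschild metric with $k$. The case $M=0$ describes complete dispersal.

The basic formula follows from Lemma~\ref{weights}. If $h-h_\sigma\in\W_{3/2}$ and $\delta\in\W_w$ with $w\geq\frac32$, then
\begin{equation}\label{variation}
\Ric(\G+h+\delta)-\Ric(\G+h)=R'(\delta)+2R''_{\Dint}(h_\sigma,\delta)\mod\W_{w+3/2}.
\end{equation}
Indeed, every other nonlinear term contains, besides one factor $\delta$, either a factor in $\W_{3/2}$, or two factors in $\W_1$, or one factor in $\W_1$ and a derivative $\partial_\mu$. The last term displayed in~\eqref{variation} lies in $\W_{w+1}$. It is subleading when $\delta$ is massive, but competes with $R'(\delta)$ when $\delta$ is a zero mode.

\subsection{Massless modes}

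Let $\delta$ be a zero mode obeying~\eqref{bondi} whose fields $(\gamma,A,\varphi)$ have weight exactly $w\geq\frac32$. By Lemma~\ref{quad} and~\eqref{variation}, adding $\delta$ changes the weight $w+1$ part of $(X,J,S)$ by the expressions~\eqref{model}, with $2\oB(\Phi,\varphi)/r$ added to $S$. We want to cancel a given error $(X,J,S)$ of weight $w+1$, which obeys~\eqref{cons} and~\eqref{constr} and vanishes for $u\geq0$.

Three of the fields each enter a pair of equations. Put $p=w-\frac12$, and let $(x_1,x_2)$ be the coefficients of the powers of $r$ in the pair of errors:
\begin{equation}
\begin{array}{l|c|c|c}
\text{field}&\text{pair}&c&\nu\\\hline
\gamma_{uu}=f\,r^{1-w}&(X_{ur},X_{uu})&1&2-w\\
A_u=f\,r^{-p}&(J_r,J_u)&p/2&1-p\\
\gamma_{uA}=f\,r^{-p}&(X_{rA},X_{uA})&(p+1)/2&2-p
\end{array}
\end{equation}
The first row occurs for integer $w$, and the other two for half-integer $w$. In each row the field adds $(c\nu f,-c\dot f)$ to $(x_1,x_2)$, and~\eqref{cons} reads $\dot x_1+\nu x_2=0$. Choose
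\begin{equation}
f=\frac1c\int_0^ux_2\,du' .
\end{equation}
This cancels $x_2$. The remainder $x_1+c\nu f$ is then independent of $u$ and vanishes for $u\geq0$, so it is zero. The cases $\nu=0$ correspond to the mass, charge and angular momentum aspects. A nonzero $x_1$ would force a logarithm there, and we have just seen that it does not occur.

The remaining equations arise only for integer $w\geq2$. The field $\gamma_{ur}=fr^{-w}$ adds $2wf$ to the coefficient of $X_{rr}$, which fixes $f$. The fields $\gamma_{AB}$, $A_A$ and $\varphi$, each written as $fr^{-w}$, add
\begin{equation}\label{ode}
(1-w)\dot f,\qquad(1-w)\dot f,\qquad(1-w)\dot f+2\oB(\Phi,f)
\end{equation}
to the coefficients of $X^{\rm TF}_{AB}$, $J_A$ and $S$. Cancelling these errors is a finite system of linear ordinary differential equations in $u$, depending smoothly on $\theta$. It has a unique global solution vanishing for $u\geq0$.

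Only $q^{AB}X_{AB}$ is left. The corrected error still obeys~\eqref{constr}, because $G'(\gamma)$ is divergence-free. Since its $rr$ and $ur$ components now vanish, so does this trace. We record the outcome.

\begin{lem}\label{step}
Let $w\geq\frac32$. An error $(X,J,S)$ of weight $w+1$ that obeys~\eqref{cons} and~\eqref{constr} and vanishes for $u\geq0$ is cancelled by exactly one zero mode whose fields have weight $w$, obey~\eqref{bondi} and vanish for $u\geq0$.
\end{lem}

\subsection{The full Kaluza-Klein tower}

\begin{thm}\label{formal}
Let $\I$ be any closed connected Ricci-flat manifold, let $M\in\mathbb R$, and let $\sigma$ be radiative data vanishing for $u\geq0$. There is a formal solution in radiative gauge with data $\sigma$, equal to $g_M$ for $u\geq0$, if and only if $\oB(\Phi,\Phi)=0$ for all $(u,\theta)$. This formal solution is unique.
\end{thm}

\begin{proof}
Necessity is contained in Lemma~\ref{gauge}. For existence, start from $h=h_\sigma+2Mr^{-1}du^2$ and write $E=\Ric(\G+h)$. The expressions~\eqref{model} vanish on $h_\sigma$, so
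\begin{equation}\label{base}
E=r^{-2}B(\Phi,\Phi)\mod\W_{5/2}.
\end{equation}
Suppose inductively that $h$ is in radiative gauge, that $\G+h=g_M$ for $u\geq0$, and that $E\in\W_W$ with $W\geq2$. Then $E=0$ for $u\geq0$. We will correct $h$ so that $E\in\W_{W+1/2}$.

The inverse metrics and the connections of $\G+h$ and $\G$ differ by elements of $\W_1$. The contracted Bianchi identity therefore gives
\begin{equation}\label{bianchi}
\nabla^P\tilde E_{PN}\in\W_{W+1}.
\end{equation}

First we remove the zero mode part of $E^{[W]}$. For $W=2$ it vanishes by~\eqref{base} and the hypothesis. For $W\geq\frac52$, apply $\Pi$ to~\eqref{bianchi}. Zero modes have no internal divergence, so $\partial^\mu X_{\mu\nu}$ and $\partial^\mu J_\mu$ lie in $\W_{W+1}$. The vanishing of their weight $W+\frac12$ parts says that $X^{[W]}$ and $J^{[W]}$ obey~\eqref{cons} and~\eqref{constr}. Add the correction given by Lemma~\ref{step} with $w=W-1$. The new error has $E\in\W_W$ and $\Pi E\in\W_{W+1/2}$.

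Next we remove the massive part. The weight $W$ part of~\eqref{bianchi} for the new error is $\Upsilon(E^{[W]})=0$. Hence
\begin{equation}\label{slave}
\delta=-2L^{-1}E^{[W]}
\end{equation}
obeys $\Upsilon(\delta)=0$. By~\eqref{massive} and~\eqref{variation}, adding it gives $E\in\W_{W+1/2}$.

Both corrections lie in $\W_{3/2}$ and vanish for $u\geq0$. The massive correction is $O(r^{-2})$: for $W=2$ by~\eqref{base}, and for $W\geq\frac52$ by its weight. So $h^{(1)}$ remains a zero mode, and the induction continues. Each power of $r$ is corrected only finitely many times, and the limit is a formal solution.

For uniqueness, suppose the difference $\delta$ of two solutions lies in $\W_w$. This holds for $w=\frac32$. By~\eqref{massive} and~\eqref{variation}, $L\delta^{[w]}=0$, so $\delta^{[w]}$ is a zero mode. Apply $\Pi$ to~\eqref{variation} and take the weight $w+1$ part. The uniqueness statement of Lemma~\ref{step} gives $\delta^{[w]}=0$. By induction $\delta=0$.
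\end{proof}

Condition~\eqref{obstruction} is preserved when $\sigma$ is multiplied by a function of $u$. After a cutoff and a time translation, the theorem therefore realizes arbitrary data obeying~\eqref{obstruction} on any half-line $u\leq u_1$.

The proof shows what becomes of obstructions beyond second order. A cubic obstruction appears in $S$ at weight three. There it is a source in the equation~\eqref{ode} for $\varphi^{(2)}$. It acts as a constraint, as in~\cite[App.~A.3]{FSS}, only if $\varphi^{(2)}$ is also required to be independent of time.

The proof also shows that the massive modes carry no independent data, and hence no independent memory, at any order in $1/r$. They need not vanish. For example, \eqref{base} and~\eqref{slave} give
\begin{equation}
(1-\Pi)h^{(2)}_{mn}=-2L^{-1}B(\Phi,\Phi)_{mn}.
\end{equation}

\section{Exact Bursts of Radiation}

The series just constructed need not converge. In this section we show that it is the asymptotic expansion of a true solution, provided $L\geq0$. We assume this throughout the section.

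\subsection{Energy near the light cone}

Use Cartesian coordinates $(t,\vec x)$ with $t=u+r$. Measure tensors with the Euclidean metric on $\mathbb R^4$ and with $k$ on $\I$; this norm is preserved by $\nabla$. Fix $U>3$, and let $\Sigma_t$ be the slab $-U\leq u\leq0$ at time $t$. For a one-form or symmetric tensor $v$ with compact spatial support, put
\begin{equation}
\mathcal E[v](t)=\int_{\mathbb R^3\times\I}\big(|\partial_tv|^2+|\partial_{\vec x}v|^2+v\cdot Lv\big).
\end{equation}

Suppose $v=0$ for $u\geq0$. Integrating $\partial_rv$ at fixed $t$ across the slab bounds $\|v\|_{L^2(\Sigma_t)}$ by $C\|\partial_{\vec x}v\|_{L^2(\Sigma_t)}$, uniformly for $t\geq1$. At each $\vec x$, the integral $\int_{\I}v\cdot Lv$ is non-negative, and it differs from $\int_{\I}|\Dint v|^2$ by at most $C\int_{\I}|v|^2$. Together these facts give
\begin{equation}\label{poincare}
\|v\|_{L^2(\Sigma_t)}+\|\nabla v\|_{L^2(\Sigma_t)}\leq C\,\mathcal E[v]^{1/2}.
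\end{equation}

Now consider an operator
\begin{equation}\label{operator}
P=\Box-L+H^{MN}\nabla_M\nabla_N+a^M\nabla_M+b,\qquad |H|+|\nabla H|+|a|+|b|\leq\Lambda/t ,
\end{equation}
with smooth coefficients $H,a,b$ supported in $-U\leq u\leq1$. With $I,J$ running over all spatial directions, set
\[
\mathcal E'=\mathcal E+\int\big(H^{IJ}\nabla_Iv\cdot\nabla_Jv-H^{tt}|\partial_tv|^2\big).
\]
By~\eqref{poincare}, $\frac12\mathcal E\leq\mathcal E'\leq2\mathcal E$ for large $t$. Multiply $Pv$ by $\partial_tv$ and integrate by parts. Each error term is supported in $\Sigma_t$, is quadratic in $(v,\nabla v)$, and has a coefficient $\nabla H$, $a$ or $b$. Using~\eqref{poincare} again,
\[
|\partial_t\mathcal E'|\leq C\Lambda t^{-1}\mathcal E'+C\|Pv\|_{L^2}\,\mathcal E'^{1/2}.
\]
Gr\"onwall's inequality now gives an estimate that loses only a power of $t$.

\begin{lem}\label{energy}
Let $P$ and $v$ be as above. There are constants $C,\kappa$ depending only on $U$ and $\Lambda$, and $T_0$ depending only on $U$ and $\sup t|H|$, such that for $T_0\leq t\leq t'$,
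\begin{equation}\label{gronwall}
\mathcal E[v]^{1/2}(t)\leq C\,(t'/t)^\kappa\,\mathcal E[v]^{1/2}(t')+C\int_t^{t'}(\tau/t)^\kappa\,\|Pv(\tau)\|_{L^2}\,d\tau .
\end{equation}
\end{lem}

We also need a uniqueness statement inside the slab. Fix a cutoff $0\leq\zeta(u)\leq1$, supported in $(-U,1)$ and equal to one on $[-U+1,0]$.

\begin{lem}\label{unique}
Let $P$ be defined for $-U\leq u\leq1$, $t\geq T$, with the bounds~\eqref{operator} but no support condition. Suppose $H(du,du)$ is $O(t^{-2})$ and vanishes for $u\geq0$. Let $Pv=0$, where $v=O(t^{-\infty})$ and $v=0$ for $u\geq0$. If $T$ exceeds a threshold depending only on $U$ and the bounds on $H$, then $v=0$ for $u\geq-U+2$.
\end{lem}

\begin{proof}
Multiply $H,a,b$ by $\zeta$ to obtain an operator $P_\zeta$ with inverse metric $g_\zeta^{-1}=\G^{-1}+\zeta H$. Let $v'$ solve $P_\zeta v'=0$ backwards from time $t'$, with Cauchy data $\zeta\,(v,\partial_tv)$. The surface $u=0$ is null for $g_\zeta$, so $v'=0$ for $u\geq0$.

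The function $f=u-t^{-1/2}$ satisfies
\[
g_\zeta^{-1}(df,df)=-t^{-3/2}+O(t^{-2})<0,\qquad g_\zeta^{-1}(df,dt)<0
\]
for large $t$. It therefore increases along future-directed causal curves. On $\{f\geq-U+1\}$ the two equations agree, and so do the two sets of Cauchy data. By finite speed of propagation, $v=v'$ there for $T\leq t\leq t'$. This region contains the points with $u\geq-U+2$.

Finally $\mathcal E[v'](t')$ decays faster than any power of $t'$. By~\eqref{gronwall} and~\eqref{poincare}, $v'\to0$ in $L^2(\Sigma_t)$ as $t'\to\infty$ at fixed $t$.
\end{proof}

\subsection{Correcting the asymptotic series}

\begin{thm}\label{exact}
Let $\I$ be linearly stable, let $M\in\mathbb R$, and let $\sigma$ be radiative data that vanish for $u\geq0$ and obey~\eqref{obstruction}. There is a smooth Lorentzian metric $g$ with $\Ric(g)=0$ on a region
\[
\{u\in\mathbb R,\ r>R(u)\}\times S^2\times\I ,
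\]
with $R$ continuous, which equals $g_M$ for $u\geq0$ and whose asymptotic expansion is the series of Theorem~\ref{formal}.
\end{thm}

\begin{proof}
\emph{The reduced equation.} By Borel's lemma the series is the expansion of a smooth metric $g_*=\G+h_*$ that equals $g_M$ for $u\geq0$. To obtain it, cut off the $n$-th term, for $n\geq2$, to $r\geq R_n$, where $R_n$ grows fast enough to control $n$ derivatives on $-n\leq u\leq0$. On each slab, all derivatives $\nabla^lh_*$ are $O(1/t)$. The error $F=2\Ric(g_*)$ is $O(t^{-\infty})$ and vanishes for $u\geq0$.

Put $g=g_*+v$, and define
\[
\Xi_N=g_{NM}\,g^{PQ}\big(\Gamma[g]-\Gamma[g_*]\big)^M_{PQ}.
\]
The reduced Einstein equation $\Ric(g)_{MN}=\nabla^g_{(M}\Xi^{\phantom g}_{N)}$ takes the form
\begin{equation}\label{reduced}
(\Box-L)v+H^{MN}\nabla_M\nabla_Nv=F+\mathcal Y,\qquad H=g^{-1}-\G^{-1}.
\end{equation}
Here $\mathcal Y$ is a smooth function of $v,\nabla v,h_*,\nabla h_*,\nabla^2h_*$, and is a polynomial of degree two in $\nabla v$. It vanishes when $v=\nabla v=0$. By~\eqref{linric}, its part linear in $(v,\nabla v)$ vanishes when $h_*\equiv0$. So each term of $\mathcal Y$ contains a factor $v$ or $\nabla v$, and at least one more of the five arguments.

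\medskip\noindent
\emph{Solving backwards.} Fix $U$. Multiply $H$, $F$ and $\mathcal Y$ in~\eqref{reduced} by $\zeta$, and cut $F$ off between $t=n$ and $t=n+1$. The result is a quasilinear wave equation on $\mathbb R^3\times\I$. Let $v_n$ be its solution with $v_n=0$ for $t\geq n+1$. It can be continued backwards as long as $H$ stays small and a high Sobolev norm stays finite~\cite{Hormander}. It has compact spatial support. It also vanishes for $u\geq0$, because zero is a solution there and $u=0$ is null for the corresponding metric.

Let $s>d+5$ be even. Let $Z$ run over the operators $\partial^\alpha L^j$ with $|\alpha|+2j\leq s$, where $\partial^\alpha$ is a product of Cartesian derivatives on $\mathbb R^4$. These commute with $\Box-L$. Put $\mathcal E_s=\sum_Z\mathcal E[Zv_n]$. By~\eqref{poincare}, elliptic regularity on $\I$, and the Sobolev inequality on the $(d+3)$-dimensional slab,
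\begin{equation}\label{sobolev}
\sum_{l\leq s+1}\|\nabla^lv_n\|_{L^2(\Sigma_t)}+\sum_{l\leq s/2+2}\ \sup_{\Sigma_t}|\nabla^lv_n|\leq C\,\mathcal E_s^{1/2}.
\end{equation}
The constant is uniform in $t$, since the slabs have fixed width and uniformly bounded geometry.

Make the bootstrap assumption
\begin{equation}\label{boot}
\sup_{\Sigma_t}|\nabla^lv_n|\leq1/t\qquad\text{for } l\leq s/2+1 .
\end{equation}
Apply $Z$ to the equation. The commutator of $Z$ with $\zeta H\nabla\nabla$ has order at most $s+1$, because both principal symbols are scalar. Consider any term of this commutator applied to $v_n$, or of $Z(\zeta\mathcal Y)$. At most $s+2$ derivatives fall on copies of $v_n$, and at most $s+1$ on any one copy. We estimate the most differentiated copy in $L^2(\Sigma_t)$. There is at least one other factor. Each other factor is either a derivative of $h_*$ or is covered by~\eqref{boot}, and so is $O(1/t)$. These terms are therefore bounded in $L^2$ by $Ct^{-1}\mathcal E_s^{1/2}$.

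Summing the energy inequalities that led to Lemma~\ref{energy} over $Z$, we find
\begin{equation}\label{decay}
\mathcal E_s^{1/2}(t)\leq C\int_t^\infty(\tau/t)^{\kappa_s}\sum_{l\leq s}\|\nabla^lF\|_{L^2(\Sigma_\tau)}\,d\tau\leq C_{s,j}\,t^{-j}\qquad\text{for every }j ,
\end{equation}
with constants independent of $n$. Taking $j=2$ and using~\eqref{sobolev} strictly improves~\eqref{boot} for $t\geq T_U$, where $T_U$ is independent of $n$. So $v_n$ exists for $t\geq T_U$ and obeys~\eqref{decay} there.

By~\eqref{sobolev}, the estimate~\eqref{decay} for $s$ gives~\eqref{boot} for $s+2$, up to a constant factor. The threshold $T_0$ does not change. By induction, \eqref{decay} holds for all large even $s$ on the same interval. The Arzel\`a-Ascoli theorem now gives a subsequence converging smoothly on compact subsets of the slab. Its limit $v$ is $O(t^{-\infty})$, vanishes for $u\geq0$, and solves~\eqref{reduced} for $u\geq-U+1$, $t\geq T_U$.

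\medskip\noindent
\emph{The gauge condition.} The contracted Bianchi identity gives
\[
\Box_g\Xi_N+\Ric(g)_N{}^P\,\Xi_P=0 .
\]
This has the form $P\Xi=0$ with $P$ as in~\eqref{operator}. The one-form $du$ has weight $\frac12$ and $H$ has an expansion in $\W_1$, so $H(du,du)=O(t^{-2})$. This quantity vanishes for $u\geq0$, where $g=g_M$. Moreover $\Xi=O(t^{-\infty})$, and $\Xi=0$ for $u\geq0$. After increasing $T_U$, Lemma~\ref{unique} gives $\Xi=0$ on
\[
\Omega_U=\{-U+3\leq u\leq1,\ t\geq T_U\}.
\]
Hence $\Ric(g)=0$ there.

\medskip\noindent
\emph{All retarded times.} Carry this out for $U=5,6,\dots$ with the same $g_*$ and with $T_U$ increasing. For $U<U'$, the difference of the two corrections is $O(t^{-\infty})$. It solves a homogeneous equation of the form~\eqref{operator}, with $H$ taken from the solution for $U$. By Lemma~\ref{unique} it vanishes on $\Omega_U\cap\Omega_{U'}$. The solutions therefore combine into one metric on $\bigcup_U\Omega_U$, which we extend by $g_M$ for $u\geq0$.
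\end{proof}

By Proposition~\ref{susy}, for a Calabi-Yau, $G_2$ or $Spin(7)$ space the theorem applies to all smooth data that vanish at late times. The graviton and every modulus can then be given any waveform on any half-line $u\leq u_1$.

\section{The Memory Effect without Stationarity}

\subsection{Balance laws}

The memory accumulated between two retarded times $u_1<u_2$ is
\begin{equation}
\Delta_{ab}=\frac12\int_{u_1}^{u_2}\news_{ab}\,du=\frac12[\sigma_{ab}],\qquad [f]\equiv f(u_2)-f(u_1).
\end{equation}
If the interval contains the whole burst, the separation $\xi^a$ of nearby test masses changes by $\Delta^a{}_b\,\xi^b/r$ at leading order~\cite[Sec.~6.1]{FSS}. We write $\Delta_{Am}=\sum_i\Delta^i_AV^i_m$, and define the mass and charge aspects at every time by
\begin{equation}\label{aspects}
m=\tfrac12\gamma^{(1)}_{uu}-\tfrac14\langle\sigma^{ab}\news_{ab}\rangle,\qquad Q^i=A_u^{i\,(1)} .
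\end{equation}
The balance laws below come from the same order $r^{-2}$ equations that were used in~\cite{FSS}. We include a stress tensor to make the comparison complete.

\begin{thm}\label{balance}
Let $g$ have an expansion in radiative gauge and solve Einstein's equations with $T_{MN}=r^{-2}T^{(2)}_{MN}+O(r^{-3})$, where $T^{(2)}_{uA}=0$. For all $u_1<u_2$,
\begin{align}
\Ds^A\Ds^B\Delta^{\rm TF}_{AB}&=2[m]+\int_{u_1}^{u_2}\Big\langle\tfrac14\news^{ab}\news_{ab}+8\pi T^{(2)}_{uu}\Big\rangle\,du,\label{mem1}\\
\Ds^A\Delta^i_A&=\tfrac12[Q^i]+\int_{u_1}^{u_2}\Big\langle V^{i\,m}\big(\tfrac14\dot\Phi^{pq}\Dint_m\Phi_{pq}+8\pi T^{(2)}_{um}\big)\Big\rangle\,du .\label{mem2}
\end{align}
In addition $\Delta_{mn}=\frac12[\Phi_{mn}]$ and $q^{AB}\Delta_{AB}=-\frac12[\phi]$. With $\Phi^\circ$ the trace-free part of $\Phi$, the flux is
\begin{equation}\label{flux}
\langle\news^{ab}\news_{ab}\rangle=|\dot C|^2+2\sum_i|\dot{\mathcal A}^i|^2+\Big(\frac12+\frac1d\Big)\dot\phi^2+\langle|\dot\Phi^\circ|^2\rangle .
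\end{equation}
\end{thm}

\begin{proof}
Put $Z_A=\gamma^{(1)}_{uA}$. Adding the linear terms~\eqref{lin2} and the quadratic terms~\eqref{quad2}, the zero modes of Einstein's equations at order $r^{-2}$ are
\begin{align*}
(uA)&\qquad \tfrac12\Ds^B\dot C_{AB}-\dot Z_A=0,\\
(uu)&\qquad \partial_u\big(\Ds^AZ_A-\gamma^{(1)}_{uu}+\tfrac12\langle\sigma^{ab}\news_{ab}\rangle\big)-\tfrac14\langle\news^{ab}\news_{ab}\rangle=8\pi\langle T^{(2)}_{uu}\rangle,\\
(um)&\qquad \tfrac12\partial_u\big(\Ds^A\mathcal A^i_A-Q^i\big)-\tfrac14\langle V^{i\,m}\dot\Phi^{pq}\Dint_m\Phi_{pq}\rangle=8\pi\langle V^{i\,m}T^{(2)}_{um}\rangle .
\end{align*}
Use the first equation to eliminate $\dot Z_A$ from the second, and integrate in $u$. The remaining statements follow from~\eqref{data}.
\end{proof}

The term in~\eqref{mem2} that is quadratic in $\Phi$ vanishes when the moduli are invariant under the flows of the $V^i$. In the stationary eras of~\cite{FSS}, the quantities $m$, $Q^i$ and $\Phi$ are independent of angle, and $C$ and $\mathcal A^i$ have electric parity. Equations~\eqref{mem1} and~\eqref{mem2} then give the memory equations of Theorem~1 of that paper.

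\subsection{Which memories occur}

Balance laws alone do not say which memories are possible. For instance, they place no condition on the magnetic parity part of $\Delta_{AB}$, which in non-compact spacetimes is known to belong to the ordinary memory~\cite{SW}. Theorem~\ref{exact} lets us answer this question with exact solutions.

\begin{thm}\label{realize}
Let $\I$ be linearly stable, and let $M\in\mathbb R$.
\begin{enumerate}
\item Let $\Delta_{ab}$ be a smooth trace-free zero mode on $S^2\times\I$ whose internal block $\Delta^{\rm int}$ obeys $\oB(\Delta^{\rm int},\Delta^{\rm int})=0$. Then $\Delta_{ab}$ is the total memory of an exact vacuum solution near $\scrip$, with compactly supported news and final state $g_M$. The radiated energy can be made arbitrarily small.
\item For the spaces of Proposition~\ref{susy}, the memory tensors of exact vacuum solutions obeying~\eqref{fssgauge} with compactly supported news are precisely the smooth trace-free zero modes on $S^2\times\I$.
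\item Let $\Delta_{AB}$ be any smooth trace-free symmetric tensor on $S^2$. It is the total memory of an exact vacuum solution near $\scrip$ for which, both before and after the burst, $m$ is independent of angle and $Q^i$, $\mathcal A^i$ and $\Phi$ vanish.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a smooth function $\rho(u)$ equal to $1$ for $u\leq-1$ and to $0$ for $u\geq0$. For the first part, apply Theorem~\ref{exact} to
\[
\sigma_{ab}=-2\rho(u/\tau)\,\Delta_{ab}.
\]
The total memory is $\Delta_{ab}$. The integral of the flux~\eqref{flux} is proportional to $1/\tau$, and $\tau$ may be taken as large as we like.

For the second part, $\oB\equiv0$, so the first part realizes every trace-free zero mode. Conversely, \eqref{fssgauge} says that $\sigma$ is a trace-free zero mode, and hence so is $\frac12[\sigma]$.

For the third part, take $C_{AB}=-2\rho(u)\Delta_{AB}$, $\mathcal A^i=0$ and $\Phi=\beta(u)f(\theta)\,k$, with $\beta$ smooth and supported in $(-1,0)$. Rescaling $k$ preserves Ricci-flatness, so~\eqref{obstruction} holds. Normalize $\beta$ by
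\[
\frac{d^2}{4}\Big(\frac12+\frac1d\Big)\int\dot\beta^2\,du=1 ,
\]
and define $f>0$ by
\[
f^2=c+\Ds^A\Ds^B\Delta_{AB}-\Delta^{AB}\Delta_{AB}\int\dot\rho^2\,du ,
\]
where the constant $c$ is large enough to make the right side positive. Apply Theorem~\ref{exact}. By~\eqref{mem1} and~\eqref{flux}, $[m]=-c/2$. So $m=M$ after the burst and $m=M+c/2$ before it. Since $\Dint\Phi=0$ and $Q^i=0$ at late times, \eqref{mem2} gives $Q^i=0$ throughout.
\end{proof}

The first two parts produce vacuum solutions whose memory has magnetic parity, or whose moduli change by an angle-dependent amount. Such changes cannot be generated by a supertranslation together with an angle-dependent internal isometry. The description of memory by these symmetries in~\cite{FSS} therefore depends on the stationarity assumed there.

In the third part, take $\Delta_{AB}$ of electric parity. Since $[m]$ is constant, \eqref{mem1} determines $\Delta_{AB}$ from the radiated flux alone. Every electric parity memory thus occurs as pure null memory in an exact compactified spacetime, with part of the flux carried by the volume of the extra dimensions.

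\appendix
\section{Components of Einstein's Equations}

\subsection{Linear terms}\label{applin}

For the planar metric $\eta_0$ and the frame $\{\partial_u,\partial_r,e_A\}$, the only nonzero covariant derivatives of frame vectors are
\[
\nabla_{e_A}\partial_r=e_A/r,\qquad \nabla_{e_A}e_B=\delta_{AB}\,\partial_u/r .
\]
They give~\eqref{cons} and~\eqref{constr} directly. Let $\gamma$ obey~\eqref{bondi} and be independent of $x^A$. Then $\tr\gamma=-2\gamma_{ur}$, and $\psi_\mu=\partial^\nu\gamma_{\nu\mu}$ has components
\[
\psi_u=-\dot\gamma_{ur}-r^{-2}\partial_r(r^2\gamma_{uu}),\qquad
\psi_r=-r^{-2}\partial_r(r^2\gamma_{ur}),\qquad
\psi_A=-r^{-3}\partial_r(r^3\gamma_{uA}).
\]
With $\Box_0f=-2r^{-1}\partial_r(r\dot f)$, the wave operator is
\begin{align*}
(\Box\gamma)_{uu}&=\Box_0\gamma_{uu},&(\Box\gamma)_{ur}&=\Box_0\gamma_{ur}+2r^{-2}\gamma_{uu},&(\Box\gamma)_{rr}&=4r^{-2}\gamma_{ur},\\
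(\Box\gamma)_{uA}&=\Box_0\gamma_{uA},&(\Box\gamma)_{AB}&=\Box_0\gamma_{AB}+2r^{-2}\delta_{AB}\gamma_{uu},&(\Box\gamma)_{rA}&=4r^{-2}\gamma_{uA}.
\end{align*}
Insert these in
\begin{equation}\label{ric4}
R'(\gamma)_{\mu\nu}=-\tfrac12\Box\gamma_{\mu\nu}+\partial_{(\mu}\psi_{\nu)}-\tfrac12\partial_\mu\partial_\nu\tr\gamma
\end{equation}
and reverse the trace, noting that $X_{ur}=\frac12\delta^{AB}R'_{AB}$. This gives the expressions for $X$ in~\eqref{model}. Those for $J$ follow from~\eqref{decouple} and
\begin{gather*}
\partial^\mu A_\mu=-r^{-2}\partial_r(r^2A_u),\\
(\Box A)_u=\Box_0A_u,\qquad(\Box A)_r=2r^{-2}A_u,\qquad(\Box A)_A=\Box_0A_A .
\end{gather*}

For Theorem~\ref{balance} we need the full linear terms at order $r^{-2}$, including angular derivatives. In radiative gauge $\gamma^{(1)}_{ur}=0$. Modulo $O(r^{-3})$, the quantities $\Box\gamma$, $\Box A$ and $\psi_r$ vanish, while
\begin{align*}
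\psi_u&=r^{-2}\big(\Ds^AZ_A-\gamma^{(1)}_{uu}-\dot\gamma^{(2)}_{ur}\big),& \tr\gamma&=-2r^{-2}\gamma^{(2)}_{ur},\\
\psi_A&=r^{-2}\big(\Ds^BC_{AB}-2Z_A\big),& \partial^\mu A_\mu&=r^{-2}\big(\Ds^A\mathcal A_A-Q\big).
\end{align*}
The trace of~\eqref{ric4} is then $O(r^{-3})$, and the linear contributions at order $r^{-2}$ are
\begin{equation}\label{lin2}
X^{(2)}_{uu}=\partial_u\big(\Ds^AZ_A-\gamma^{(1)}_{uu}\big),\quad
X^{(2)}_{uA}=\tfrac12\Ds^B\dot C_{AB}-\dot Z_A,\quad
J^{(2)}_u=\tfrac12\partial_u\big(\Ds^A\mathcal A_A-Q\big).
\end{equation}

\subsection{Quadratic terms}

The nonlinear terms at order $r^{-2}$ are quadratic in $h^{(1)}$. Only $\partial_u$ and $\Dint$ can act in them, since any other derivative costs a further power of $r$. We may therefore freeze $\theta$ and read them off from the $\epsilon^2$ term in the Ricci tensor of the plane-fronted metric
\[
-2\Omega(u)\,du\,dr+F_0(u)\,du^2+2\omega_a\,du\,dx^a+\mathsf g_{ab}\,dx^adx^b .
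\]
Here $x^a$ are coordinates on $\mathbb R^2\times\I$, and
\begin{gather*}
\Omega=1-\tfrac12\epsilon\phi,\qquad F_0=-1+\epsilon h^{(1)}_{uu},\\
\omega=\epsilon\Big(Z_A\,dx^A+\sum_iQ^iV^i\Big),\qquad \mathsf g=\delta\oplus k+\epsilon\sigma .
\end{gather*}
Use the coordinate $\tilde u$ with $d\tilde u=\Omega\,du$, and let a prime denote $\partial_{\tilde u}$. Since $\omega$ is closed at each $u$, the standard formulas for Brinkmann metrics give
\begin{gather*}
R_{rM}=0,\qquad R_{ab}=\Ric(\mathsf g)_{ab},\qquad
R_{\tilde ua}=\tfrac12\big(\nabla_{\mathsf g}^b\,\mathsf g'_{ab}-\partial_a\tr_{\mathsf g}\mathsf g'\big),\\
R_{\tilde u\tilde u}=\nabla_{\mathsf g}^a(\omega_a/\Omega)'-\tfrac12(\tr_{\mathsf g}\mathsf g')'-\tfrac14|\mathsf g'|_{\mathsf g}^2 .
\end{gather*}
The tensor $\sigma$ is trace-free and divergence-free, and $\omega$ is parallel for $\delta\oplus k$. So all terms of order $\epsilon$ vanish, the $\omega$ term is $O(\epsilon^3)$, and we may set $\Omega=1$ at order $\epsilon^2$. At that order,
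\[
\tr_{\mathsf g}\mathsf g'=-\epsilon^2\sigma^{ab}\news_{ab},\qquad
\nabla_{\mathsf g}^b\,\mathsf g'_{ab}=-\epsilon^2\nabla_b\big(\sigma^{bc}\news_{ca}\big)-\tfrac12\epsilon^2\news^{bc}\nabla_a\sigma_{bc}.
\]
Total derivatives drop out when we contract with a parallel vector and average over $\I$. By Lemma~\ref{quad}, $R_{ab}=\epsilon^2B(\Phi,\Phi)_{ab}$ contributes nothing to $X$ or $J$. The quadratic contributions at order $r^{-2}$ are thus
\begin{equation}\label{quad2}
\begin{gathered}
X^{(2)}_{uu}=\tfrac12\partial_u\langle\sigma^{ab}\news_{ab}\rangle-\tfrac14\langle\news^{ab}\news_{ab}\rangle,\qquad X^{(2)}_{uA}=0,\\
J^{i\,(2)}_u=-\tfrac14\langle V^{i\,m}\dot\Phi^{pq}\Dint_m\Phi_{pq}\rangle .
\end{gathered}
\end{equation}

\end{document}
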